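\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbG}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tT}{\tilde T}
\newcommand{\tG}{\tilde G}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\brPhi}{\bar\Phi}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of infinite measure mixing]{A short proof of infinite measure mixing for approximately periodic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

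\begin{document}

\begin{abstract}
Dolgopyat and N\'andori proved that a system with an infinite invariant measure mixes global observables when it is suitably approximated by a periodic system obeying a local limit theorem. We give a short proof of their criteria, based on Scheff\'e's lemma and the continuity of translations in $L^1$. In their hardest application, the Lorentz gas in a small potential vanishing at infinity, the main step is to show that the particle leaves every bounded set in probability. We obtain this from the Hopf argument, for the collision map and the flow at once.
\end{abstract}

\maketitle

\section{Introduction}

For transformations preserving an infinite measure there is no single accepted notion of mixing. A choice well suited to extended mechanical systems was proposed by Lenci \cite{L10}. It tests the dynamics on \emph{global observables}, which are bounded functions $\Phi$ with an average $\brPhi$ over large volumes. A map $T$ preserving $\mu$ is \emph{local global mixing} if
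\begin{equation}\label{eq:lg}
\int\phi\cdot\Phi\circ T^n\,d\mu\to\brPhi\int\phi\,d\mu
\end{equation}
for every $\phi\in L^1(\mu)$ and every global $\Phi$. It is \emph{global global mixing} if the large volume average of $\Phi_1\cdot\Phi_2\circ T^n$ approaches $\brPhi_1\brPhi_2$.

Dolgopyat and N\'andori \cite{DN} derived both properties from a local limit theorem for a periodic approximation of the system. We reprove their criteria \cite[Theorems 2.4, 2.5, 2.8, 2.12, 2.13]{DN}. We also reprove the application that they single out as the most difficult, the Lorentz gas in a vanishing potential \cite[Theorems 6.4, 6.5]{DN}. No result of \cite{DN} is used.

There are two main simplifications. First, Scheff\'e's lemma turns the local limit theorem into an $L^1$ estimate. Each correlation then becomes a convolution with an almost translation invariant probability, and one lemma handles all classes of observables. This replaces the box decompositions of \cite[\S3.1]{DN}.

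Second, for the Lorentz gas one must show that the particle is unlikely to be near the origin at a large time. In \cite[Section 7]{DN} this takes a recurrence-transience dichotomy, the ratio ergodic theorem and a geometric construction in seven steps. We treat it as a statement about weak limits in $L^2$. By the form of the Hopf argument due to Babillot \cite{B02} and Coud\`ene \cite{C07}, such a limit is constant along stable and unstable manifolds, and in infinite measure this forces it to vanish. The closest later work known to us is by Canestrari and Lenci \cite{CL26}, who prove the K-property for collision maps of recurrent aperiodic Lorentz gases. We need neither recurrence nor the K-property.

Section \ref{sec:results} states the criteria, Section \ref{sec:proofs} proves them, and Section \ref{sec:flows} extends them to flows. Section \ref{sec:prelim} lists the facts about billiards that we quote. The Lorentz gas is treated in Section \ref{sec:lorentz}, except for the escape from bounded sets, which is proved in Section \ref{sec:escape}.

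\section{Abstract results}\label{sec:results}

\subsection{Periodic systems}

Let $M$ be a compact metric space, let $f:M\to M$ preserve a Borel probability $\nu$, and let $\tau:M\to\Z^d$ be measurable. The map $T(y,z)=(fy,z+\tau(y))$ of $X=M\times\Z^d$ preserves $\mu=\nu\times\text{counting}$. The sets $M\times\{z\}$ are the \emph{cells}, and distinct cells are at distance at least $1$. A \emph{cube of size $b$} is a translate of $\{1,\dots,b\}^d$, or the union of the cells over it. For bounded $a:\Z^d\to\R$ put
\[
A_ba(z)=b^{-d}\sum_{k\in\{1,\dots,b\}^d}a(z+k),\qquad
\|a\|_B=\limsup_V\frac1{|V|}\sum_{z\in V}|a(z)|,
\]
where $V$ runs over cubes containing the origin whose size tends to infinity. The seminorm $\|\cdot\|_B$ is translation invariant and is dominated by $\|\cdot\|_\infty$.

\begin{defn}\label{def:G}
Let $\Phi$ be bounded and uniformly continuous, let $\brPhi\in\R$, and put $a(z)=\int\Phi(y,z)\,d\nu(y)-\brPhi$. We say that $\Phi$, with average $\brPhi$, belongs to
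\begin{itemize}
\item $\bbG_O$ if $N^{-d}\sum_{z\in N\Pi}a(z)\to0$ as $N\to\infty$ for every box $\Pi\subset\R^d$;
\item $\bbG_{AO}$ if $\inf_b\|A_ba\|_B=0$;
\item $\bbG_U$ if $\|A_ba\|_\infty\to0$ as $b\to\infty$.
\end{itemize}
\end{defn}

These are the spaces $\bbG_O\supset\bbG_{AO}\supset\bbG_U$ of \cite{DN}, written in terms of $a$. Local global mixing for each of them is defined by \eqref{eq:lg}.

\begin{defn}
$T$ is \emph{global global mixing} with respect to $\bbG_{AO}$ or $\bbG_U$ if, for all $\Phi_1,\Phi_2$ in that space,
\[
\lim_{n\to\infty}\limsup_V\Big|\frac1{\mu(V)}\int_V\Phi_1\cdot\Phi_2\circ T^n\,d\mu-\brPhi_1\brPhi_2\Big|=0 .
\]
Here the size of the cube $V$ tends to infinity. For $\bbG_{AO}$ the cube must contain the origin, and for $\bbG_U$ it is arbitrary.
\end{defn}

Given a scale $L_n\to\infty$, write $(y',z')=T^n(y,w)$ and
\[
I_n(\phi,\psi;w,k)=L_n^d\int\phi(y)\psi(y')\one_{z'=w+k}\,d\nu(y).
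\]

\begin{defn}
$T$ satisfies the \emph{shifted mixing local limit theorem} (shifted MLLT) if there are $D_n\in\Z^d$ and a continuous probability density $\fp$ on $\R^d$ such that, for all Lipschitz $\phi,\psi$ and all $K$,
\[
I_n(\phi,\psi;0,D_n+k)-\nu(\phi)\nu(\psi)\fp(k/L_n)\to0
\]
uniformly in $|k|\le KL_n$. If $D_n=0$, we say that $T$ satisfies the MLLT.
\end{defn}

\begin{theorem}\label{th:per}
(a) The MLLT implies local global mixing with respect to $\bbG_O$ and global global mixing with respect to $\bbG_{AO}$.

(b) The shifted MLLT implies both kinds of mixing with respect to $\bbG_U$, and \eqref{eq:lg} holds uniformly over the lattice translates of $\phi$.
\end{theorem}

For random walks, the first assertion of (a) goes back to Breuillard \cite{Br05}.

\subsection{Almost periodic systems}

Let $Z=\Z_+^{d_1}\times\Z^{d_2}$ with $d_1+d_2=d$, and let $\cB\subset Z$ satisfy
\begin{equation}\label{eq:thin}
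\lim_{\xi\to0}\limsup_{Q\to\infty}Q^{-d}\,\#\{k\in Z:|k|\le Q,\ \dist(k,\cB)\le\xi Q\}=0 .
\end{equation}
Call the sites of $Z\setminus\cB$ \emph{regular}, and all other sites of $\Z^d$ \emph{irregular}. The phase space has one cell over each $z\in Z$, carrying a measure $\nu_z$. Over regular sites the cell is $(M,\nu)$. Over $\cB$ the cells are arbitrary compact metric spaces of uniformly bounded mass. Let $\tT$ preserve $\mu=\sum_z\nu_z$. In Definition \ref{def:G} we set $a=0$ at irregular sites, and in the definition of mixing we take cubes in $Z$. We define $I_n$ using $\tT$ and $\nu_w$.

\begin{defn}
$\tT$ satisfies the \emph{almost mixing local limit theorem} (AMLLT) if there is a continuous probability density $\fp$ on $\R_+^{d_1}\times\R^{d_2}$ such that, for all Lipschitz $\phi,\psi$ and all $K$,
\[
I_n(\phi,\psi;w,k)-\nu_w(\phi)\nu(\psi)\fp(k/L_n)\to0
\]
uniformly over $k\in Z$ with $|k|\le KL_n$ and $\dist(w+k,\cB)\ge L_n/K$. This is required for each fixed $w\in Z$, and also uniformly over regular $w$.
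\end{defn}

\begin{theorem}\label{th:almost}
The AMLLT implies local global mixing with respect to $\bbG_O$ and global global mixing with respect to $\bbG_{AO}$.
\end{theorem}

The proof uses the uniformity only for $w$ farther than $nL_n$ from all irregular sites. For such $w$ one may replace $\fp$ by another continuous density on $\R^d$, as is appropriate in the presence of a reflecting wall.

\subsection{Approximately periodic systems}

Let $T$ be periodic. Let $\tT$ act on $D\cup(M\times Z)$, where $D$ is compact and possibly empty, and preserve a measure $\tmu$. Assume that $\tmu(D)<\infty$ and that $\tmu=\rho\mu$ on $M\times Z$. In Definition \ref{def:G} we set $a=0$ outside $Z$. Global global mixing of $\tT$ refers to $\tmu$-averages over cubes in $Z$. The \emph{depth} of a cell is $\min_i|z_i|$.

\begin{defn}\label{def:W}
$\tT$ is \emph{well approximated by $T$ at infinity} if the following hold.

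(W1) For each $\eps>0$, $\nu\{y:d(\tT(y,z),T(y,z))>\eps\}\to0$ as the depth of $z$ tends to infinity.

(W2) For each $b$, $\sup_Q\rho/\inf_Q\rho\to1$ as the depth of a cube $Q$ of size $b$ tends to infinity.

(W3) For each $R$, the cells of depth at most $R$ carry a vanishing proportion of $\tmu(V)$ as the size of the cube $V$ tends to infinity.

It is \emph{very well approximated} if, in addition, $\rho$ is bounded and tends to $1$ uniformly as the depth tends to infinity.
\end{defn}

\begin{theorem}\label{th:gg}
(a) If $\tT$ is very well approximated by $T$, then global global mixing with respect to $\bbG_{AO}$ or $\bbG_U$ passes from $T$ to $\tT$.

(b) If $\tT$ is well approximated by $T$, the same holds for $\bbG_U$.
\end{theorem}

The hypotheses of \cite[Theorem 2.12]{DN} imply (W1) and (W2). They also ask that $\tau$ be bounded and that $T$ be almost everywhere continuous, which we do not need. Condition (W3) is automatic in case (a). In case (b) it is not listed in \cite{DN}, but the proof there assumes it when it discards the central part of a cube. We make it explicit because (W2) alone allows $\tmu$ to be finite.

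For local global mixing, let $\tT$ be a map of $X$ preserving $\tmu$. Suppose that there are classes of probability measures $\fM$ on $X$, and $\fM_\eps$ on $M$ for each $\eps>0$, with the following properties.

\smallskip
(M1) $\tT_*\fM\subset\fM$.

(M2) The functions $\phi$ with $\phi\tmu\in\fM$ span a dense subspace of $L^1(\tmu)$.

(M3) Given $k$ and $\eps$, there is $R$ such that, for all $\fm\in\fM$,
\[
\fm\{x:|z(x)|\ge R,\ d(T^kx,\tT^kx)\ge\eps\}\le\eps .
\]

(M4) For all $\eps$, $K$ and $\psi\in C(M)$, uniformly in $\fm\in\fM_\eps$ and $|k|\le KL_n$,
\[
L_n^d\,\fm\big(\psi\circ f^n\cdot\one_{z(T^n(\cdot,0))=k}\big)-\nu(\psi)\fp(k/L_n)\to0 .
\]

(M5) There is $C$ such that, for all $\fm\in\fM$, $\eps>0$ and large $n$, the measure $\tT^n_*\fm$ is a nonnegative combination of measures $\fm'\times\delta_z$ with $\fm'\in\fM_\eps$, plus a positive measure of mass at most $C\eps$.

(M6) $\fm\{x:|z(\tT^nx)|\le R\}\to0$ for all $\fm\in\fM$ and all $R$.

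\begin{theorem}\label{th:lg}
Under (M1)--(M6), $\tT$ is local global mixing with respect to $\bbG_U$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Both mixing properties hold trivially when $\Phi$, respectively $\Phi_2$, is constant. We may therefore assume that this observable has average $0$ and is bounded by $1$. Throughout, $a$ is its function from Definition \ref{def:G}.

\subsection{Periodic and almost periodic systems}

Extend $\fp$ by zero to $\R^d$ if necessary, and put
\[
P_na(z)=\int_{\R^d}\fp(u)\,a(z+\lfloor L_nu\rfloor)\,du .
\]

\begin{lemma}\label{lem:avg}
If $\Phi\in\bbG_O$, then $P_na(z)\to0$ for each $z$. If $\Phi\in\bbG_{AO}$, then $\|P_na\|_B\to0$. If $\Phi\in\bbG_U$, then $\|P_na\|_\infty\to0$.
\end{lemma}

\begin{proof}
In the first case the functions $u\mapsto a(z+\lfloor L_nu\rfloor)$ are uniformly bounded, and their integrals over any box tend to $0$. Indicators of boxes span a dense subspace of $L^1$, so the integrals against $\fp$ tend to $0$.

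Translating $a$ by $k$ amounts to translating $\fp$ by $k/L_n$. Since translation is continuous in $L^1$, we get $\|P_na-P_nA_ba\|_\infty\to0$ for each $b$. The operator $P_n$ is an average of translations, so it increases neither $\|\cdot\|_B$ nor $\|\cdot\|_\infty$. Hence $\limsup_n\|P_na\|\le\|A_ba\|$ for both, and the right side can be made arbitrarily small.
\end{proof}

Given probability measures $\fm_n$ and sites $c_n\in\Z^d$, define
\[
g_n^\psi(u)=L_n^d\int\psi(y)\one_{z=c_n+\lfloor L_nu\rfloor}\,d\fm_n(y,z),
\]
with $g_n^\psi(u)=0$ if the site $c_n+\lfloor L_nu\rfloor$ is irregular. We say that $\fm_n$ \emph{spreads around $c_n$} if, for each Lipschitz $\psi$, $g_n^\psi\to\nu(\psi)\fp$ in probability with respect to $\fp(u)\,du$.

\begin{lemma}\label{lem:scheffe}
If $\fm_n$ spreads around $c_n$, then $\fm_n(\Phi)-P_na(c_n)\to0$.
\end{lemma}

\begin{proof}
We use Scheff\'e's argument. Let $0\le\psi\le1$. By dominated convergence $\int(\nu(\psi)\fp-g_n^\psi)_+\to0$, and likewise for $1-\psi$. The functions $g_n^\psi$ and $g_n^{1-\psi}$ have total integral at most $1$, while their limits have total integral $1$. So both converge in $L^1(\R^d)$. By linearity this holds for all Lipschitz $\psi$. The case $\psi=1$ shows that the mass of the irregular cells tends to $0$.

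By the Arzel\`a--Ascoli theorem there are Lipschitz functions $\psi_1,\dots,\psi_r$ such that each $\Phi(\cdot,z)$, $z$ regular, is uniformly within $\eps$ of one of them. Comparing cell by cell,
\[
|\fm_n(\Phi)-P_na(c_n)|\le2\eps+\sum_{i=1}^r\|g_n^{\psi_i}-\nu(\psi_i)\fp\|_1+o(1)=2\eps+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:per} and \ref{th:almost}]
Write $T$ for the map in either theorem, and set $D_n=0$ unless the MLLT is shifted. Let $\phi$ be a Lipschitz probability density on the cell $w$. The local limit theorem says that $T^n_*(\phi\nu_w)$ spreads around $w+D_n$. In the almost periodic case we use here that, by \eqref{eq:thin}, the values of $u$ which it excludes have small probability when $K$ is large. The two lemmas give \eqref{eq:lg} for $\phi$, and such densities span a dense subspace of $L^1(\mu)$.

Let $E_n$ be the set of sites of $Z$ within distance $nL_n$ of an irregular site. It is empty in the periodic case, and by \eqref{eq:thin} it has density zero for each $n$. The preceding argument applies to any sequence of starting cells $w_n\in Z\setminus E_n$, so
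\begin{equation}\label{eq:unif}
\sup_{w\in Z\setminus E_n}\Big|\int\phi(y)\Phi(T^n(y,w))\,d\nu-\nu(\phi)P_na(w+D_n)\Big|\to0 .
\end{equation}
The expression inside the modulus is a linear functional of $\phi\in L^1(\nu)$ of norm at most $2$. Hence \eqref{eq:unif} holds for all $\phi\in L^1(\nu)$, uniformly on compact sets. This gives the uniformity in Theorem \ref{th:per}(b).

Now take $\Phi=\Phi_2$ and $\phi=\Phi_1(\cdot,w)$, which ranges over a precompact set. Averaging over $w\in V$, we get
\[
\limsup_V\Big|\frac1{\mu(V)}\int_V\Phi_1\cdot\Phi_2\circ T^n\,d\mu\Big|\le\|\Phi_1\|_\infty\|P_na\|+o(1),
\]
with $\|\cdot\|_B$ for $\bbG_{AO}$ and $\|\cdot\|_\infty$ for $\bbG_U$. Lemma \ref{lem:avg} completes the proof.
\end{proof}

\subsection{Global global mixing under approximation}

The point is the familiar continuity of composition in the weak topology on measure preserving maps.

\begin{proof}[Proof of Theorem \ref{th:gg}]
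Extend the observables by their averages to the cells outside $Z$. They are then global observables on $X$. We claim that for $\Phi=\Phi_2$ and fixed $n$,
\begin{equation}\label{eq:deep}
\int\big|\Phi(\tT^n(y,z))-\Phi(T^n(y,z))\big|\,d\nu(y)\to0
\end{equation}
as the depth of $z$ tends to infinity.

Take sites $z_j$ of depth tending to infinity, and move the origin to $z_j$. This turns $\tT$ into a map $T_j$ and $\Phi$ into a function $\Phi^j$, and leaves $T$ unchanged. Along a subsequence, $\Phi^j$ converges uniformly on each cell to some $\Phi^\infty$. We show that, for $|g_j|\le1$,
\begin{equation}\label{eq:comp}
g_j\to g\ \text{ in }L^1_{\rm loc}(\mu)\quad\Longrightarrow\quad g_j\circ T_j\to g\circ T\ \text{ in }L^1_{\rm loc}(\mu).
\end{equation}
Given a cell $S$, choose a cube $Q\supset S$ with $\mu(S\setminus T^{-1}Q)<\eps$, and a continuous $c$ with $\int_Q|g-c|\,d\mu<\eps$. By (W1), $T_j\to T$ in measure on $S$. So $\mu(S\setminus T_j^{-1}Q)<2\eps$ for large $j$, and $c\circ T_j\to c\circ T$ in measure on $S\cap T^{-1}Q$. By (W2) and the invariance of $\tmu$, for large $j$,
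\[
\int_{S\cap T_j^{-1}Q}|g_j-c|\circ T_j\,d\mu\le2\int_Q|g_j-c|\,d\mu<2\eps .
\]
The same bound holds for $g$ and $T$. This proves \eqref{eq:comp}, which also holds with $T_j=T$. Iterating it, we see that $\Phi^j\circ T_j^n$ and $\Phi^j\circ T^n$ both tend to $\Phi^\infty\circ T^n$. This proves \eqref{eq:deep}.

By \eqref{eq:deep}, (W2) and (W3), the $\tmu$-averages of $\Phi_1\cdot\Phi_2\circ\tT^n$ and of $\Psi=\Phi_1\cdot\Phi_2\circ T^n$ over large cubes differ by $o(1)$. It remains to replace $\tmu$ by $\mu$ in the average of $\Psi$. In case (a) this is immediate.

In case (b), fix a large $n$ and choose $b$ so that the $\mu$-average of $\Psi$ over every cube of size $b$ is at most $\eps$ in modulus. Tile $V$ by such cubes, leaving $d$ slabs of thickness less than $b$ along its faces. On deep tiles the two averages nearly agree by (W2), and shallow cells are negligible by (W3). For any fixed $m$, (W2) shows that the deep part of a slab weighs at most twice as much as each of its $m$ disjoint inward translates by $b,\dots,mb$. So the slabs carry a proportion at most $2d/m+o(1)$ of $\tmu(V)$, and (b) follows.
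\end{proof}

The same tiling shows that $\bbG_U$ is unchanged if it is defined by $\tmu$-averages, as it is in \cite{DN}.

\subsection{Local global mixing under approximation}

As in \cite{DN}, we compare the two maps only on a final time interval of fixed length.

\begin{proof}[Proof of Theorem \ref{th:lg}]
By (M2) it suffices to show that $\fm_n(\Phi)\to0$, where $\fm\in\fM$ and $\fm_n=\tT^n_*\fm$. By (M4), $T^k_*(\fm'_k\times\delta_{z_k})$ spreads around $z_k$ for any sequences $\fm'_k\in\fM_\eps$ and $z_k\in\Z^d$. So Lemmas \ref{lem:avg} and \ref{lem:scheffe} give a $k$ such that $|(\fm'\times\delta_z)(\Phi\circ T^k)|\le\eps$ for all $\fm'\in\fM_\eps$ and all $z$. By (M5), $|\fm_n(\Phi\circ T^k)|\le(1+C)\eps$ for large $n$. By (M1), (M3) and (M6), $d(T^kx,\tT^kx)\to0$ in $\fm_n$-probability. Since $\Phi$ is uniformly continuous, $\fm_{n+k}(\Phi)-\fm_n(\Phi\circ T^k)\to0$.
\end{proof}

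\section{Continuous time}\label{sec:flows}

Let $G^t$ be a periodic flow and $\tG^t$ its perturbation, and replace $n$ by a real time in all definitions. The proofs of Theorems \ref{th:per}, \ref{th:almost} and \ref{th:lg} never use that time is an integer, so they apply unchanged. In Theorem \ref{th:gg} we require (W1) for each time-$s$ map with $s\in[0,1]$. Then \eqref{eq:deep} applies to $\tG^t=(\tG^{t/n})^n$ for $n\ge t$, and the rest of the proof is the same.

\section{Preliminaries on the Lorentz gas}\label{sec:prelim}

Take a $\Z^2$-periodic array of disjoint convex scatterers in the plane, with $C^3$ boundaries of nonvanishing curvature and with finite horizon. A particle of energy $\frac12|v|^2+U=\frac12$ obeys $\ddot q=-\nabla U$ and reflects elastically at the scatterers. We assume that $U$ has bounded derivatives up to order three and that
\begin{equation}\label{eq:vanish}
U(q)\to0,\qquad\nabla U(q)\to0\qquad\text{as }|q|\to\infty .
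\end{equation}
The Coulomb potential centered inside a scatterer is an example.

Let $\tT$ and $\tG^t$ be the collision map and the flow, and let $T$ and $G^t$ be the same objects for $U=0$. The collision space $X=M\times\Z^2$ consists of one cylinder for each scatterer, with the usual coordinates $(r,\varphi)$. The map $T$ preserves $\mu=\text{const}\cdot\cos\varphi\,dr\,d\varphi$, and $\tT$ preserves $|v|\mu$. The flows act on the space $Y\supset X$ of positions and directions and preserve its volume $\lambda$. The cells of $Y$ lie over the unit squares.

We quote the following facts, valid when $\|U\|_{C^3}$ is small. We write $|W|$ for the length of a curve and $m_W$ for normalized length on it.

\smallskip
(B1) \emph{Unstable curves} \cite[Chapters 4, 5]{CM06}, \cite{Ch01,C08}. These are short graphs $\varphi(r)$ of bounded curvature with $0<c_1\le\varphi'\le c_2$, each lying in one homogeneity strip. The class is the same for $T$ and $\tT$. The image $\tT^nW$ of an unstable curve is a countable union of unstable curves, its \emph{components}. Let $W_n(x)$ be the one containing $\tT^nx$. Components contract exponentially in backward time. On each of them the logarithm of the density of $\tT^n_*m_W$ is uniformly $\frac13$-H\"older.

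(B2) \emph{Growth lemma} \cite[Chapters 5, 7]{CM06}, \cite{Ch01,C08}. For some $\vartheta<1$,
\[
\int|W_n(x)|^{-1}\,dm_W(x)\le C(\vartheta^n|W|^{-1}+1).
\]
The usual version bounds the mass within $\eps$ of the endpoints of components by $\eps$ times the right side. Dividing by $\eps$ and letting $\eps\to0$ gives this form.

(B3) \emph{Geometry of the unperturbed map} \cite[Chapters 4, 5, in particular Theorem 5.42]{CM06}. The singularities of $T^n$ form finitely many compact curves in each cell. These curves and the local stable manifolds of $T$ are uniformly transversal to unstable curves. The points of an unstable curve whose stable manifold ends within distance $\delta$ have total length $O(\delta)$. The stable holonomy between two unstable curves that are $\delta$-close in $C^1$ has Jacobian $1+O(\delta^{1/3})$.

(B4) \emph{Hopf chains} \cite[Theorem 5.70 and Chapter 6]{CM06}, \cite[Lemma 3.6]{C08}. Let $X_0\subset X$ have full measure. Almost any two points of the same cylinder are joined by a finite chain in $X_0$ whose consecutive points share a local stable or unstable manifold of $\tT$.

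(B5) $T$ and $G^t$ satisfy the MLLT \cite{SzV04,DN20}.

\smallskip
Facts (B1), (B2) and (B4) were published for tables on a torus. Their proofs use only uniform bounds on the curvature, the free path and the force, so they apply in the plane. The proof in \cite{DN} relies on these three facts in the same way.

Let $\ts$ be the free flight time, which is bounded above and away from $0$, and let $\ts_n$ be its Birkhoff sums. Flights are nearly straight and depend smoothly on their initial data. So if $x$ and $x'$ travel between the same two scatterers, then
\[
|\ts(x)-\ts(x')|\le C\big(d(x,x')+d(\tT x,\tT x')\big).
\]
Summing along an exponentially contracting curve, we get
\begin{align}
|\ts_n(x')-\ts_n(x)|&\le C\,d(\tT^nx,\tT^nx')&&\text{if }\tT^nx'\in W_n(x),\label{eq:timeu}\\
|\ts_n(x')-\ts_n(x)|&\le C\,d(x,x')&&\text{if }x'\in W^s(x),\label{eq:times}
\end{align}
where $W^s(x)$ is the local stable manifold. In the second case $\ts_n(x')-\ts_n(x)$ has a limit $\Delta(x,x')$. The same statements hold for $U=0$.

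\section{The Lorentz gas in a vanishing potential}\label{sec:lorentz}

\begin{theorem}\label{th:lorentz}
Assume \eqref{eq:vanish}.

(a) $\tT$ and $\tG^t$ are global global mixing with respect to $\bbG_{AO}$.

(b) If $\|U\|_{C^3}$ is small enough, then $\tT$ and $\tG^t$ are local global mixing with respect to $\bbG_U$.
\end{theorem}

\begin{proof}[Proof of (a)]
By \eqref{eq:vanish}, an unperturbed orbit segment without tangencies is the limit, as $|z|\to\infty$, of the perturbed segments with the same initial point in the cell $z$. This gives (W1). The invariant density, taken to be $0$ where $U>\frac12$, is bounded and tends to $1$. Now apply (B5) and Theorems \ref{th:per}(a) and \ref{th:gg}(a).
\end{proof}

From now on $U$ is small, and we treat the map and the flow together. For the map, $t$ is an integer, $G^t=T^t$, $\tG^t=\tT^t$, $Y=X$, $\lambda=|v|\mu$ and $\ts\equiv1$. Fix $\Phi\in\bbG_U$ with $\brPhi=0$ and $|\Phi|\le1$.

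For the flow we may assume that $\Phi$ is constant near the scatterers and the cell walls. To see this, take a continuous periodic $\beta:Y\to[0,1]$ that vanishes near them and has $\bar\beta\ge1-\eps\ge\frac12$. Choose constants $b(z)$, with $|b(z)|\le2\eps$, so that $\Phi'=\beta\,(\Phi+b(z))$ has the same cell averages as $\Phi$. Then $|\Phi-\Phi'|\le1-\beta+2\eps$. So \eqref{eq:lg} for $\Phi'$ and $\beta$ gives \eqref{eq:lg} for $\Phi$ up to an error $3\eps\|\phi\|_1$.

After this reduction, $\Phi(G^tx)$ and $\Phi(\tG^tx)$ are continuous in $t$, uniformly in $t$ and $x$. By \eqref{eq:times}, $\sup_{t\ge0}|\Phi(G^tx)-\Phi(G^tx')|$ is uniformly small when $x$ and $x'$ are close points of one stable manifold of $T$.

\begin{lemma}\label{lem:curve}
For each $\eps>0$, $m_W(\Phi\circ G^t)\to0$ as $t\to\infty$, uniformly over unstable curves with $|W|\ge\eps$.
\end{lemma}

\begin{proof}
We use the standard device of thickening a curve. Let $W$ and $W'$ be $\delta$-close in $C^1$. By (B3), the stable holonomy moves points by $O(\delta)$ and carries $m_W$ to $m_{W'}$ up to an error $O(\delta/\eps+\delta^{1/3})$ in total variation. Hence $m_W(\Phi\circ G^t)-m_{W'}(\Phi\circ G^t)$ tends to $0$ with $\delta$, uniformly in $t\ge0$ and in the curves.

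Modulo lattice translations, the curves with $|W|\ge\eps$ have a finite $\delta$-net in $C^1$, since their curvature is bounded. For each curve of the net, average $m_W$ over the shifts $r\mapsto r+s$ with $0\le s\le\delta$. For the flow, also average over the maps $G^s$ with $0\le s\le\delta$. This changes the integrals of $\Phi\circ G^t$ by a uniformly small amount, and it produces finitely many absolutely continuous measures. By (B5) and Theorem \ref{th:per}(b), these integrals tend to $0$ uniformly over the lattice translates of the measures.
\end{proof}

To stop an unstable curve $W$ near time $s$, let $N_s(x)$ be the least $n$ such that $\ts_n\ge s$ somewhere on $\tT^{-n}W_n(x)$. Then $N_s$ is constant on $\tT^{-N_s}W_{N_s}(x)$. By \eqref{eq:timeu}, $|\ts_{N_s}-s|\le C_0$ for a constant $C_0$. Put $\cZ_s=\int|W_{N_s}|^{-1}dm_W$.

\begin{lemma}\label{lem:stop}
There are $L\in\mathbb N$ and $C$ such that $\cZ_s\le|W|^{-1}+C$ for all $s\in L\mathbb N$.
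\end{lemma}

\begin{proof}
The difference $N_{s+L}-N_s$ lies between $j_1=(L-2C_0)/\sup\ts$ and $j_2=(L+2C_0)/\inf\ts$. Apply (B2) to each curve $W_{N_s}$, using the distortion bound in (B1). This gives
\[
\cZ_{s+L}\le\sum_{j_1\le j\le j_2}\int|W_{N_s+j}|^{-1}dm_W\le\frac{C\vartheta^{j_1}}{1-\vartheta}\,\cZ_s+Cj_2 .
\]
Choose $L$ so that the coefficient of $\cZ_s$ is at most $\frac12$, and iterate.
\end{proof}

The remaining ingredient is the analogue of (M6). We prove it in the next section.

\begin{proposition}\label{pr:escape}
For every $\phi\in L^2(\lambda)$, $\phi\circ\tG^t\to0$ weakly as $t\to\infty$. Consequently $\fm\{x:\tG^tx\in B\}\to0$ for every bounded $B\subset Y$ and every absolutely continuous probability $\fm$ on $X$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:lorentz}(b)]
It suffices to prove that $\fm(\Phi\circ\tG^t)\to0$ when $\fm$ is normalized area on a small parallelogram in $X$ ruled by parallel unstable segments $W$. Indeed, these measures span a dense set of absolutely continuous measures on $X$. Every absolutely continuous measure on $Y$ is a superposition of images of the latter under the maps $\tG^s$.

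Fix a small $\eps$. Lemma \ref{lem:curve} gives $m$ such that $|m_{W'}(\Phi\circ G^u)|\le\eps$ whenever $|W'|\ge\eps$ and $u\ge m$. For large $t$ choose $s\in L\mathbb N$ with $m+C_0\le t-s\le m+C_0+L$. Then
\[
\tG^tx=\tG^{u(x)}\tT^{N_s}x,\qquad u(x)=t-\ts_{N_s}(x)\in[m,m'],
\]
where $m'=m+2C_0+L$.

By Lemma \ref{lem:stop}, the components $W_{N_s}$ shorter than $\eps$ carry mass $O(\eps)$. Cut the others into arcs $W'$ of length between $\eps$ and $2\eps$. On each arc the density is constant up to a factor $1+O(\eps^{1/3})$, by (B1), and $u$ is constant up to $O(\eps)$, by \eqref{eq:timeu}. So $\fm(\Phi\circ\tG^t)$ is an average of numbers $m_{W'}(\Phi\circ\tG^u)$ with $u\in[m,m']$, up to an error that tends to $0$ with $\eps$, uniformly in $t$.

At most some $n=n(m')$ collisions occur by time $m'+1$. By (B3), the $\delta$-neighborhood of the singularities of $T^n$ has $m_{W'}$-measure $O_n(\delta/\eps)$. Outside this neighborhood, \eqref{eq:vanish} and compactness show that $\Phi\circ\tG^u-\Phi\circ G^u\to0$ as $|z|\to\infty$, uniformly for $u\le m'$. Hence there is $R$, independent of $t$, such that $|m_{W'}(\Phi\circ\tG^u)|\le2\eps$ for all arcs in $\{|z|\ge R\}$.

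Points on the other arcs lie, at time $t$, in a bounded set that does not depend on $t$. By Proposition \ref{pr:escape} their mass tends to $0$. Let $t\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Escape from bounded sets}\label{sec:escape}

\begin{proof}[Proof of Proposition \ref{pr:escape}]
For $h\in L^2(\lambda)$, call $h_x(t)=h(\tG^tx)$ the \emph{profile} of $x$. Along almost every orbit it is a well-defined element of $L^2_{\rm loc}$. For the map, integrals in $t$ are sums and $\Delta=0$.

Let $H^s$ consist of those $h$ for which
\[
h_{x'}\big(\cdot+\Delta(x,x')\big)=h_x
\]
whenever $x'\in W^s(x)$ and both points lie in some full measure subset of $X$. Define $H^u$ in the same way with time reversed. Both subspaces are invariant. They are closed, because $L^2$ convergence implies almost everywhere convergence along a subsequence.

\smallskip
\textbf{Step 1: Weak limit points of $\phi\circ\tG^t$ lie in $H^s\cap H^u$.}
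This is the argument of Babillot and Coud\`ene \cite{B02,C07}; see also \cite{CHT}. First let $\phi$ be continuous with compact support, and for the flow let it vanish near the scatterers. If $x'\in W^s(x)$, then
\[
\phi(\tG^tx)-\phi(\tG^{t+\Delta(x,x')}x')\to0\qquad\text{as }t\to+\infty .
\]
By Mazur's lemma, a weak limit of $\phi\circ\tG^{t_k}$ is an almost everywhere limit of convex combinations of arbitrarily late terms. It therefore lies in $H^s$. By density, $\langle\phi\circ\tG^t,g\rangle\to0$ for all $\phi\in L^2$ and $g\perp H^s$. So weak limit points lie in $H^s$ for every $\phi$.

Reversing time, we get $\langle\phi,g\circ\tG^t\rangle=\langle\phi\circ\tG^{-t},g\rangle\to0$ for all $\phi\in L^2$ and $g\perp H^u$. That is, $g\circ\tG^t\to0$ weakly for $g\perp H^u$. Thus only the projection of $\phi$ to $H^u$ contributes to a weak limit, and the limit lies in $H^u$.

\smallskip
\textbf{Step 2: Every weak limit point $h$ is zero.}
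By Step 1 and (B4), on each cylinder almost all profiles are translates of one function. Fix a cylinder, call this function $\eta$, and let $E\subset Y$ be the set of points whose profile is a translate of $\eta$. It is invariant. It is measurable, since the translates of $\eta$ form a $\sigma$-compact subset of $L^2_{\rm loc}$. Countably many such sets cover $Y$ up to a null set, so it suffices to show that $h=0$ on $E$.

Up to null sets, $E$ contains every cylinder that it meets in positive measure. Particles that leave a scatterer near its rightmost point, in a nearly horizontal direction, land on a scatterer extending further to the right. So $E$ contains infinitely many cylinders, and $\lambda(E)=\infty$.

Suppose that $\eta$ has a period $p>0$. Then $\int_0^p|h_x|^2dt$ is constant on $E$, and its integral over $E$ is $p\|h\one_E\|_2^2<\infty$. Hence $h=0$ on $E$.

Otherwise $h_x=\eta(\cdot+\kappa(x))$ for a unique $\kappa(x)$. The function $\kappa$ is measurable on $E$, and $\kappa(\tG^tx)=\kappa(x)+t$. The sets $\{|\kappa|\le K\}$ exhaust $E$, and each is moved off itself when $t>2K$. So $(\phi\one_E)\circ\tG^t\to0$ weakly, and again $h=0$ on $E$.

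\smallskip
This proves the first assertion. For the second, take $\phi=\one_B$ and approximate the density of $\fm$ by square integrable ones. For the flow, first average $\fm$ over a short time interval and enlarge $B$ accordingly.
\end{proof}

\section{Conclusions}

The local limit theorem enters the mixing criteria only through Lemma \ref{lem:scheffe}, and the classes of observables enter its application only through Lemma \ref{lem:avg}. For the Lorentz gas, escape from bounded sets follows from Hopf chains and the infinitude of the measure. It needs no limit theorem, and Proposition \ref{pr:escape} does not use the decay \eqref{eq:vanish}. The other examples of \cite{DN}, such as the Galton board and the Fermi--Ulam pingpong, combine the criteria with estimates specific to each model. We have not revisited those estimates.

\end{document}
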